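# A short proof of Schroderus's theorem on the spectra of affine composition operators on the half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schroderus determined the spectrum and essential spectrum of $F(w)\mapsto F(\mu w+b)$ on the Hardy and weighted Bergman spaces of the upper half-plane. For $\mu\neq1$, earlier proofs treat automorphisms and non-automorphisms by different methods. We replace both methods by one observation: a summable non-decreasing sequence of non-negative numbers is zero. This gives the essential spectrum directly, without constructing any eigenvector or approximate eigenvector.

## 1. Introduction

Let $\Pi^+=\{w:\operatorname{Im}w>0\}$, and let $\mathbb T$ and $\overline{\mathbb D}$ be the unit circle and the closed unit disc. For $\alpha>-1$, the weighted Bergman space $\mathcal A^2_\alpha$ consists of the holomorphic functions on $\Pi^+$ with
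$$\|F\|^2=\int_{\Pi^+}|F(x+iy)|^2\,y^\alpha\,dx\,dy<\infty .$$
We write $\mathcal A^2_{-1}$ for the Hardy space $H^2$, where $\|F\|^2=\sup_{y>0}\int_{\mathbb R}|F(x+iy)|^2dx$. The essential spectrum $\sigma_e(A)$ of an operator $A$ is the set of $\lambda$ for which $A-\lambda$ is not Fredholm.

**Theorem** (Schroderus [S, Theorems A and B]). *Let $\alpha\ge-1$ and $s=(\alpha+2)/2$. Let $\tau(w)=\mu w+b$, where $\mu>0$ and $\operatorname{Im}b\ge0$, and assume that $\tau$ is not the identity. Then $C_\tau F=F\circ\tau$ is bounded on $\mathcal A^2_\alpha$, and*
$$\sigma(C_\tau)=\sigma_e(C_\tau)=\mu^{-s}\,\Sigma ,$$
*where $\Sigma$ is as follows.*

* **(A)** *If $\mu=1$ (the parabolic case), $\Sigma$ is the closure of $\{e^{ibt}:t>0\}$. This is $\mathbb T$ if $b\in\mathbb R$, and $\{e^{ibt}:t\ge0\}\cup\{0\}$ if $\operatorname{Im}b>0$.*
* **(B)** *If $\mu\ne1$ (the hyperbolic case), $\Sigma=\mathbb T$ if $b\in\mathbb R$, and $\Sigma=\overline{\mathbb D}$ if $\operatorname{Im}b>0$.*

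### Earlier proofs

Part (A) is easy, because the Paley–Wiener theorem turns $C_\tau$ into a multiplication operator. See Gallardo-Gutiérrez and Montes-Rodríguez [GM, §7] for $H^2$, and [S] and Chalendar and Partington [CP, §3.1] for all $\alpha$. The work lies in part (B), which has been proved in two separate pieces.

*Automorphisms ($b\in\mathbb R$).* Schroderus conjugates $\tau$ to a dilation and builds an orthogonal sequence of approximate eigenvectors. A shorter route conjugates $\tau$ to a dilation and then diagonalises the operator by the Mellin–Plancherel theorem. It goes back to [GM] and is written out for $\mathcal A^2_\alpha$ by Blois [B, §5]. Matache [M] also treats this case on $H^2$.

*Non-automorphisms ($\operatorname{Im}b>0$).* Schroderus uses two normal forms, the spectral radius theorems of [EJ, EW], Hurst's theorem on the disc [H], and an adjoint formula obtained from reproducing kernels. On $H^2$, Carmo and Noor [CN, §3] reduce to a vector-valued weighted shift and apply a theorem of Partington and Pozzi. The simplest argument I know is that of [CP, §3.2]. On the Paley–Wiener side, it exhibits eigenfunctions of the form $t^ze^{-\beta t}$ for the operator or its adjoint. One then determines which of these lie in the space and shows that their eigenvalues have infinite multiplicity.

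The eigenfunction method does not cover automorphisms, since then neither $C_\tau$ nor its adjoint has an eigenvector. So the shortest complete earlier proof that I know combines [CP] with the Mellin argument.

### What is new

The contribution is a single proof of (B), through the lemma in §2.2. It treats automorphisms and non-automorphisms together, and it shows directly that a range has infinite codimension. Compared with the combined proof above, it removes:

* the conjugation to a normal form;
* the Mellin–Plancherel theorem;
* the eigenfunctions and the check of their integrability;
* the argument for infinite multiplicity.

No other tool takes their place.

The transfer in §2.1 and the treatment of (A) are standard, and are included to make the proof complete. The decomposition of $(0,\infty)$ into geometric intervals is the weighted-shift picture of [CN]. Testing a weighted shift on a right-hand side with one non-zero coordinate is a classical device; see [Sh].

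### What is assumed

From operator theory we use only the following textbook facts [C]. The spectrum of a contraction lies in $\overline{\mathbb D}$, and that of a unitary lies in $\mathbb T$. A Fredholm operator has closed range of finite codimension, and its adjoint is Fredholm. The essential spectrum is a closed subset of the spectrum.

Like [S] and [CP], we also use the Paley–Wiener theorem. Throughout, $\mathcal H=L^2((0,\infty),dt/t)$.

**Paley–Wiener theorem** ([R, Theorem 19.2] for $\alpha=-1$; [DGM, Theorem 1] for $\alpha>-1$). *The map*
$$(Uf)(w)=\int_0^\infty f(t)\,t^{s}e^{iwt}\,\frac{dt}{t}$$
*is a positive multiple of a unitary operator from $\mathcal H$ onto $\mathcal A^2_\alpha$.*

The appendix recalls how the Bergman case follows from the Hardy case.

## 2. Proof of the theorem

### 2.1. Transfer to $\mathcal H$

The measure $dt/t$ is invariant under dilations. Substituting $t/\mu$ for $t$ in the integral for $(Uf)(\mu w+b)$ gives $C_\tau U=\mu^{-s}UT$, where
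$$(Tf)(t)=e^{ibt/\mu}f(t/\mu),\qquad\text{and hence}\qquad (T^*f)(t)=\overline{e^{ibt}}\,f(\mu t). \tag{1}$$
Since $|e^{ibt}|=e^{-t\operatorname{Im}b}$, the operator $T$ is a contraction, and it is unitary when $b$ is real. Thus $C_\tau$ is bounded, and it remains to prove that
$$\sigma(T)\subseteq\Sigma\subseteq\sigma_e(T).$$

### 2.2. The lemma

**Lemma.** *Let $q>1$, and let $\phi$ be a bounded measurable function on $(0,\infty)$ whose modulus is positive and non-increasing. Define $W$ on $\mathcal H$ by $(Wf)(t)=\phi(t)f(qt)$. If $|\lambda|=|\phi(a)|$ for some $a>0$, then $\lambda\in\sigma_e(W)$.*

*Proof.* Suppose that $f\in\mathcal H$ and that $(W-\lambda)f$ vanishes outside $I=[a/q,\,a]$. Then $|\phi(t)|\,|f(qt)|=|\phi(a)|\,|f(t)|$ for almost every $t\notin I$. Since $|\phi|$ is non-increasing, we have almost everywhere
$$|f(t)|\le|f(qt)|\quad\text{for }t>a,\qquad\quad |f(qt)|\le|f(t)|\quad\text{for }t<a/q .$$
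Therefore the numbers $m_n=\int_{aq^n}^{aq^{n+1}}|f(t)|^2\,dt/t$ satisfy
$$m_0\le m_1\le m_2\le\cdots\qquad\text{and}\qquad m_{-1}\le m_{-2}\le m_{-3}\le\cdots .$$
Their sum is $\|f\|^2<\infty$, so they all vanish and $f=0$.

Thus the range of $W-\lambda$ meets the infinite-dimensional subspace $L^2(I,dt/t)$ only in $0$. The range therefore has infinite codimension, and $W-\lambda$ is not Fredholm. ∎

### 2.3. Proof of (B)

The inclusion $\sigma(T)\subseteq\Sigma$ holds because $T$ is a contraction, and is unitary for real $b$.

By (1), the lemma applies to $W=T$ with $q=1/\mu$ if $\mu<1$, and to $W=T^*$ with $q=\mu$ if $\mu>1$. In either case the set of values of $|\phi|$ is $\{1\}$ if $b$ is real, and $(0,1)$ otherwise. Since $\sigma_e(W)$ is closed, it contains $\Sigma$. Since $\Sigma$ is invariant under complex conjugation, it follows that $\Sigma\subseteq\sigma_e(T)$. ∎

### 2.4. Proof of (A)

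Here $T-\lambda$ is multiplication by the continuous function $h(t)=e^{ibt}-\lambda$. It is invertible exactly when $h$ is bounded away from $0$, so $\sigma(T)=\Sigma$.

Since $b\ne0$, we have $h\neq0$ almost everywhere. Hence $T-\lambda$ is injective with dense range, and it is Fredholm only if it is invertible. Thus $\sigma_e(T)=\sigma(T)$. ∎

This completes the proof of the theorem.

**Remark (Dirichlet spaces).** As in [S, §5], the result passes to weighted Dirichlet spaces. For $\alpha>-1$, let $\mathcal D^2_\alpha$ be the space of holomorphic $F$ with $F'\in\mathcal A^2_\alpha$, taken modulo constants and normed by $\|F'\|$. Differentiation is a unitary operator from $\mathcal D^2_\alpha$ onto $\mathcal A^2_\alpha$, and $(F\circ\tau)'=\mu\,F'\circ\tau$. So on $\mathcal D^2_\alpha$ we have $\sigma(C_\tau)=\sigma_e(C_\tau)=\mu^{-\alpha/2}\Sigma$.

## Appendix. The Paley–Wiener theorem for $\alpha>-1$

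This standard argument is included only for the reader's convenience. Write $(\mathcal Lg)(w)=\int_0^\infty g(t)e^{iwt}dt$. Then $Uf=\mathcal Lg$ for $g=t^{\alpha/2}f$, and
$$\|f\|_{\mathcal H}^2=\int_0^\infty|g(t)|^2t^{-\alpha-1}dt .$$
The classical theorem says that $\mathcal L$ maps $L^2(0,\infty)$ bijectively onto $H^2$, with $\|\mathcal Lg\|^2=2\pi\|g\|^2$. This is the case $\alpha=-1$.

Let $\alpha>-1$. Suppose that $e^{-yt}g\in L^2(0,\infty)$ for every $y>0$. Then $\mathcal Lg$ is holomorphic on $\Pi^+$, and the theorems of Plancherel and Tonelli give
$$\int_{\Pi^+}|\mathcal Lg|^2y^\alpha\,dx\,dy=2\pi\int_0^\infty\!\!\int_0^\infty|g(t)|^2e^{-2yt}y^\alpha\,dy\,dt=\frac{\pi\Gamma(\alpha+1)}{2^{\alpha}}\int_0^\infty|g(t)|^2t^{-\alpha-1}dt. \tag{2}$$
The hypothesis on $g$ holds whenever the last integral is finite, because $t^{\alpha+1}e^{-2yt}$ is bounded in $t$. So $U$ is a positive multiple of an isometry into $\mathcal A^2_\alpha$.

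To see that $U$ is onto, take $F\in\mathcal A^2_\alpha$. Apply the sub-mean value inequality to $|F|^2$ on the disc with centre $x+iy$ and radius $y/2$, and integrate in $x$. This gives
$$\int_{\mathbb R}|F(x+iy)|^2dx\le C_\alpha\,y^{-\alpha-1}\|F\|^2 .$$
Hence, for each $\varepsilon>0$, the function $F(\cdot+i\varepsilon)$ lies in $H^2$ and equals $\mathcal Lg_\varepsilon$ for a unique $g_\varepsilon\in L^2(0,\infty)$. Uniqueness gives $g_{\varepsilon+\delta}=e^{-\delta t}g_\varepsilon$ for $\delta>0$. So $g=e^{\varepsilon t}g_\varepsilon$ does not depend on $\varepsilon$, and $F=\mathcal Lg$. By (2), $f=t^{-\alpha/2}g$ lies in $\mathcal H$, and $F=Uf$. ∎
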